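\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Flip}{\mathrm{Flip}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{Strong asymptotic freeness of Haar unitaries\\ in large representations, via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Magee and de la Salle that independent Haar elements of $\U(n)$ are almost surely strongly asymptotically free, uniformly over the nontrivial irreducible constituents of mixed tensor powers of degree at most $n^{A}$. The tools are the Leibniz rule, the Casimir operator and the Cauchy--Schwarz inequality.

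The proof works for every $A<\frac12$. The original range was $A<\frac1{42}$, which Chen, Garza-Vargas and van Handel extended to $A<\frac13$.
\end{abstract}

\tableofcontents

\section{Introduction}

For integers $k,\ell\geq0$, the unitary group $\U(n)$ acts on $(\C^n)^{\otimes(k+\ell)}$ by
\[
\pi^0_{k,\ell}(g)=g^{\otimes k}\otimes\bar g^{\otimes\ell}.
\]
Removing the trivial isotypic component leaves a representation $\pi_{k,\ell}$, which is nonzero when $n\geq2$ and $k+\ell\geq1$. Fix $r\geq1$, and let $x_1,\dots,x_r$ be a basis of the free group $\F_r$. We prove the following.

\begin{thm}\label{thm:main}
For each $n$, let $U_1^{(n)},\dots,U_r^{(n)}$ be independent Haar elements of $\U(n)$. Let $K_n\geq1$ be integers with $K_n^2\log n=o(n)$. Almost surely, every non-commutative $*$-polynomial $p$ satisfies
\[
\sup_{1\leq k+\ell\leq K_n}\Big|\,\big\|p\big(\pi_{k,\ell}(U_1^{(n)}),\dots,\pi_{k,\ell}(U_r^{(n)})\big)\big\|-\|p(x_1,\dots,x_r)\|\,\Big|\longrightarrow0,
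\]
where the second norm is that of $C^*_{\mathrm{red}}(\F_r)$. In particular, this holds in the range $1\leq k+\ell\leq n^A$ for every $0\leq A<\frac12$.
\end{thm}

For $A<\frac1{42}$ this is the main theorem of Magee and de la Salle \cite[Theorem 1.1]{MdlS}.

Our argument is modelled on the regular representation. For $s$ in $S=\{x_1^{\pm1},\dots,x_r^{\pm1}\}$, let $D_s$ be the projection of $\ell^2(\F_r)$ onto the reduced words that begin with $s$. Then
\begin{equation}\label{eq:model}
s^{-1}D_s\,s+D_{s^{-1}}=1,\qquad D_s\geq0,\qquad\sum_{s\in S}D_s\leq1.
\end{equation}
The proof has two parts.
\begin{itemize}
\item The relations \eqref{eq:model} alone imply Haagerup's inequality. The $D_s$ need not be projections, and the two inequalities may have a small error (\S\ref{sec:criterion}).
\item Such operators exist for Haar unitaries in an irreducible representation $\pi$. They act on matrix-valued functions on $\U(n)^r$, and $D_s$ is a derivative in the variable corresponding to $s$, paired with the Lie algebra action of $\pi$ (\S\ref{sec:proof-moment}). The identity in \eqref{eq:model} holds exactly. If $\pi$ occurs in a tensor power of degree $K$, the inequalities hold on words of length at most $T$ with error $O(TK/n)$.
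\end{itemize}
Together they bound the moments of the random matrices up to order about $n/K$. Order somewhat larger than $K\log n$ suffices to control the operator norm, which explains the exponent $\frac12$.

Strong convergence was discovered for Gaussian matrices by Haagerup and Thorbj{\o}rnsen \cite{HT}. The case $(k,\ell)=(1,0)$ of Theorem \ref{thm:main} is due to Collins and Male \cite{CM}, and Austin \cite{Aus} reproved it through large deviations for positive definite functions. Bordenave and Collins \cite{BC} reached $k+\ell\leq c\log n/\log\log n$. The proof in \cite{MdlS} combines the polynomial method of \cite{CGTV} with Weingarten calculus, Euler characteristic bounds for surfaces, random walk estimates and concentration of measure. Chen, Garza-Vargas and van Handel \cite[Theorem 9.14 and Remark 9.15]{CGV} simplified it and obtained $A<\frac13$, the best exponent we know of. They start from strong convergence for fixed $k,\ell$, and bootstrap it using high-order expansions in $1/n$ and concentration of measure. The proof below uses none of these results or tools.

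Several of our steps adapt existing ideas. Cutting a word at each of its vertices, as in \S\ref{sec:criterion}, goes back to Haagerup \cite{Haa}. Operators satisfying \eqref{eq:model} describe an equivariant operator-valued measure on the compactified Cayley tree, and the link between such boundary measures and temperedness is well known \cite{Kuh,HKS}. Removing a polynomial loss by taking powers is a device of Cowling, Haagerup and Howe \cite{CHH}, used also in \cite[\S6.2]{MdlS}. The lower bound on the norm is a form of Powers' averaging argument \cite{Pow}. Finally, treating a random matrix as one deterministic operator acting on a space of functions parallels the Fock space approach to random matrices (see \cite{BKNPW,Shl}) and the path-recording oracle of Ma and Huang \cite{MH}. What we have not found in the literature is the realization of \eqref{eq:model} by the differential operators of \S\ref{sec:proof-moment}.

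\section{Preliminaries}

\subsection{Free groups}

We write $|w|$ for the word length of $w\in\F_r$, and $B_q$ for the ball of radius $q$ about the identity $e$. An element $a=\sum_wa(w)w$ of $\C[\F_r]$ has coefficient norms $\|a\|_1$ and $\|a\|_2$, and $\C_{\leq q}[\F_r]$ is the space of those supported in $B_q$. Let $\lambda$ be the left regular representation and $\tau(a)=a(e)$ the canonical trace, which is faithful on $C^*_{\mathrm{red}}(\F_r)$. Then
\begin{equation}\label{eq:regular}
\|a\|_2\leq\|\lambda(a)\|=\lim_{j\to\infty}\tau\big((a^*a)^j\big)^{1/2j}.
\end{equation}

For $U=(U_1,\dots,U_r)\in\U(n)^r$, let $w\mapsto w(U)$ be the homomorphism sending $x_i$ to $U_i$. For $s\in S$ we abbreviate $s(U)$ to $U_s$. Given a unitary representation $\pi$ of $\U(n)$, put
\[
\pi_U(a)=\sum_wa(w)\,\pi(w(U)).
\]
The value of a $*$-polynomial at $\pi(U_1),\dots,\pi(U_r)$ is $\pi_U(a)$, where $a$ is its image in $\C[\F_r]$. We write $\tr$ for the normalized trace and $\E$ for the Haar integral over $\U(n)^r$.

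\subsection{Representation theory of $\U(n)$}

Representations of $\U(n)$ are continuous, unitary and finite dimensional. The \emph{degree} of $\pi$ is the least $K$ such that every irreducible constituent of $\pi$ occurs in some $\pi^0_{k,\ell}$ with $k+\ell\leq K$. Degree is subadditive under tensor products, is preserved by duality, and does not increase on passing to quotients.

Let $d\pi$ be the derived representation of the Lie algebra $\mathfrak u(n)$ of skew-Hermitian matrices. Throughout, $\sum_X$ is a sum over an orthonormal basis of $\mathfrak u(n)$ for the inner product $\Tr(X^*Y)$. Each summand will be the value at $(X,X)$ of a real-bilinear map, so the choice of basis does not matter. For two representations $\pi,\sigma$, define the self-adjoint operator
\[
\Omega(\pi,\sigma)=\sum_Xd\pi(X)\otimes d\sigma(X).
\]
The following standard computation is all the representation theory we need.

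\begin{lem}\label{lem:casimir}
\begin{enumerate}
\item If $\pi$ and $\sigma$ have degrees at most $K$ and $L$, then $\Omega(\pi,\sigma)\geq-KL$.
\item If $\pi$ is irreducible of degree $K$, then the Casimir operator $\sum_Xd\pi(X)^*d\pi(X)$ is a scalar $c\geq K(n-K)$.
\end{enumerate}
\end{lem}

\begin{proof}
An orthonormal basis of $\mathfrak u(n)$ is also an orthonormal basis of $M_n(\C)$ over $\C$, so $\sum_XX_{ij}\overline{X_{i'j'}}=\delta_{ii'}\delta_{jj'}$. As $X^*=-X$, this gives
\begin{equation}\label{eq:flip}
\sum_XX^2=-n,\qquad\sum_XX\otimes X=-\Flip,\qquad\sum_XX\otimes\bar X=\omega\omega^*,
\end{equation}
together with the complex conjugate identities. Here $\Flip$ exchanges the factors of $\C^n\otimes\C^n$, and $\omega=\sum_ie_i\otimes e_i$. The operator $d\pi^0_{k,\ell}(X)$ is a sum of $k+\ell$ terms, each acting on one tensor factor by $X$ or by $\bar X$.

For Part 1, note that $\Omega$ respects direct sums in each variable. We may therefore assume that $\pi=\pi^0_{k,\ell}$ and $\sigma=\pi^0_{k',\ell'}$ with $k+\ell\leq K$ and $k'+\ell'\leq L$. Then $\Omega(\pi,\sigma)$ is a sum of at most $KL$ terms, each acting on two factors by $-\Flip$ or by $\omega\omega^*$. Both of these operators are $\geq-1$.

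For Part 2, the Casimir operator commutes with $\pi$, since conjugation permutes the orthonormal bases of $\mathfrak u(n)$. It is a scalar by Schur's lemma. Realize $\pi$ on a subspace $V$ of $\pi^0_{k,\ell}$ with $k+\ell=K$. By \eqref{eq:flip}, $-\sum_Xd\pi^0_{k,\ell}(X)^2$ equals $Kn$ plus one term for each ordered pair of distinct factors. This term is $\Flip$ if the two factors have the same type, and $-\omega\omega^*$ otherwise. In the second case, the contraction $\omega^*$ of the two factors intertwines $\pi^0_{k,\ell}$ with $\pi^0_{k-1,\ell-1}$. It vanishes on $V$, because $\pi$ is irreducible and does not have smaller degree. Hence $c\geq Kn-K(K-1)$.
\end{proof}

\section{A matrix integral estimate}

All the information we use about Haar measure is contained in one moment bound. For $q\geq1$, put $C_q=24rq|B_q|$.

\begin{thm}\label{thm:moment}
Let $q,m,K\geq1$ and $n\geq C_qmK$ be integers, and let $\pi$ be a nontrivial irreducible representation of $\U(n)$ of degree at most $K$. For every $a\in\C_{\leq q}[\F_r]$,
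\[
\E\tr\pi_U\big((a^*a)^m\big)\leq\Big(2(q+1)^{3/2}\|a\|_2\Big)^{2m}.
\]
\end{thm}

We deduce Theorem \ref{thm:main} from this in \S\ref{sec:proof-main}. Theorem \ref{thm:moment} is proved in \S\ref{sec:proof-moment}, by checking the criterion of the next section.

\section{A criterion for Haagerup's inequality}\label{sec:criterion}

Let $\F_r$ act unitarily on a complex inner product space $\cH$, and let $\cE\subset\cH$ be a subspace. An inequality between symmetric operators holds \emph{on $\cE$} if it holds for their quadratic forms restricted to $\cE$. No invariance of $\cE$ is required.

\begin{prop}\label{prop:criterion}
Let $q\geq1$ and $\eps=1/(2|B_q|)$. Suppose that $(D_s)_{s\in S}$ are symmetric operators on $\cH$ such that
\begin{align}
&s^{-1}D_s\,s+D_{s^{-1}}=1&&\text{for every }s\in S,\label{eq:identity}\\
&-\eps\leq\sum_{s\in S'}D_s\leq1+\eps\quad\text{on }\cE&&\text{for every }S'\subset S.\label{eq:positivity}
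\end{align}
If $w\xi,w\eta\in\cE$ for all $w\in B_q$, then for every $a\in\C_{\leq q}[\F_r]$,
\[
|\langle a\xi,\eta\rangle|\leq2(q+1)^{3/2}\|a\|_2\,\|\xi\|\,\|\eta\|.
\]
\end{prop}

\begin{proof}
We may assume that $\xi$ and $\eta$ are unit vectors. For a reduced word $h\neq e$ with first letter $s$, write $D_h=D_s$, and put $D_e=0$. For $\zeta\in\{\xi,\eta\}$ and $h\in B_q$, define
\[
\mu_\zeta(h)=\langle(1-D_h)h\zeta,h\zeta\rangle.
\]
By \eqref{eq:positivity}, $\mu_\zeta(h)\geq-\eps$.

\emph{Step 1: the mass of a sphere.} Let $|h|<q$. The reduced words obtained by adding a letter on the left of $h$ are the $s^{-1}h$, where $s$ is not the first letter of $h$. For such $s$, \eqref{eq:identity} gives $\mu_\zeta(s^{-1}h)=\langle D_sh\zeta,h\zeta\rangle$. By \eqref{eq:positivity} with $S'=S$, the sum of these numbers is at most $\mu_\zeta(h)+\eps$. Since $\mu_\zeta(e)=1$, induction gives $\sum_{|h|=j}\mu_\zeta(h)\leq1+\eps|B_{j-1}|$ for $1\leq j\leq q$. Therefore
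\begin{equation}\label{eq:mass}
\sum_{|h|=j}\big(\mu_\zeta(h)+2\eps\big)\leq1+2\eps|B_j|\leq2\qquad(0\leq j\leq q).
\end{equation}

\emph{Step 2: cutting a word.} Let $w=s_1\cdots s_d$ be reduced, with $d\leq q$. For $0\leq j\leq d$, put
\begin{gather*}
u_j=(s_1\cdots s_j)^{-1},\qquad v_j=s_{j+1}\cdots s_d,\qquad\eta_j=u_j\eta,\qquad\xi_j=v_j\xi,\\
R_j=1+\eps-D_{u_j}-D_{v_j}.
\end{gather*}
We have $\langle\xi_j,\eta_j\rangle=\langle w\xi,\eta\rangle$ for every $j$. For $1\leq j\leq d$, we have $\xi_{j-1}=s_j\xi_j$ and $\eta_{j-1}=s_j\eta_j$, and the first letters of $v_{j-1}$ and $u_j$ are $s_j$ and $s_j^{-1}$. So \eqref{eq:identity} gives
\[
\langle D_{v_{j-1}}\xi_{j-1},\eta_{j-1}\rangle+\langle D_{u_j}\xi_j,\eta_j\rangle=\langle w\xi,\eta\rangle.
\]
Summing these $d$ identities and using $u_0=v_d=e$, we find
\begin{equation}\label{eq:cut}
\sum_{j=0}^d\langle R_j\xi_j,\eta_j\rangle=\big(1+(d+1)\eps\big)\langle w\xi,\eta\rangle.
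\end{equation}

Because $w$ is reduced, $u_j$ and $v_j$ do not begin with the same letter. Thus \eqref{eq:positivity} shows that $R_j\geq0$ on $\cE$, and also that
\[
\langle R_j\xi_j,\xi_j\rangle\leq\mu_\xi(v_j)+2\eps,\qquad\langle R_j\eta_j,\eta_j\rangle\leq\mu_\eta(u_j)+2\eps.
\]
The Cauchy--Schwarz inequality for the form of $R_j$ on $\cE$ turns \eqref{eq:cut} into
\[
|\langle w\xi,\eta\rangle|\leq\sum_{j=0}^d\big(\mu_\xi(v_j)+2\eps\big)^{1/2}\big(\mu_\eta(u_j)+2\eps\big)^{1/2}.
\]
For fixed $j$, the pair $(u_j,v_j)$ determines $w$. By \eqref{eq:mass}, the $j$th summand has $\ell^2$ norm at most $2$ as a function of $w$ on the sphere of radius $d$. Hence
\[
\sum_{w\in B_q}|\langle w\xi,\eta\rangle|^2\leq\sum_{d=0}^q4(d+1)^2\leq4(q+1)^3,
\]
and one more application of Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:moment}}\label{sec:proof-main}

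We may assume $r\geq2$: if $r=1$, add an independent Haar unitary and recall that the inclusion $\F_1\subset\F_2$ preserves reduced norms.

Let $\Pi_n$ be the set of classes of nontrivial irreducible representations of $\U(n)$ of degree at most $K_n$, and write $U=(U_1^{(n)},\dots,U_r^{(n)})$. For $1\leq k+\ell\leq K_n$, the representation $\pi_{k,\ell}$ is a direct sum of members of $\Pi_n$. It is therefore enough to show that almost surely, for every $a\in\C[\F_r]$, $\|\pi_U(a)\|$ tends to $\|\lambda(a)\|$ uniformly in $\pi\in\Pi_n$. Put
\[
N_n(a)=\max_{\pi\in\Pi_n}\|\pi_U(a)\|.
\]

\begin{lem}\label{lem:as}
Almost surely, for every $q\geq1$ and every $a\in\C_{\leq q}[\F_r]$,
\[
\limsup_nN_n(a)\leq4(q+1)^{3/2}\|a\|_2.
\]
\end{lem}

\begin{proof}
Since $|N_n(a)-N_n(b)|\leq\|a-b\|_1$, it suffices to treat the countably many $a$ with coefficients in $\mathbb Q[i]$. So fix $q$ and $a\neq0$, and let $m=\lfloor n/(C_qK_n)\rfloor$. Our assumption on $K_n$ gives $m/(K_n\log n)\to\infty$.

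Every member of $\Pi_n$ occurs in $(\pi^0_{0,0}\oplus\pi^0_{1,0}\oplus\pi^0_{0,1})^{\otimes K_n}$, so their dimensions sum to at most $(2n+1)^{K_n}$. Moreover,
\[
N_n(a)^{2m}\leq\sum_{\pi\in\Pi_n}\dim(\pi)\,\tr\pi_U\big((a^*a)^m\big).
\]
Theorem \ref{thm:moment} and Markov's inequality now give, for large $n$,
\[
\mathbb P\Big(N_n(a)>4(q+1)^{3/2}\|a\|_2\Big)\leq(2n+1)^{K_n}4^{-m}\leq n^{-2}.
\]
We conclude by the Borel--Cantelli lemma.
\end{proof}

Fix an outcome for which Lemma \ref{lem:as} holds. The rest of the argument is deterministic.

\subsection{The upper bound}

Let $a\in\C_{\leq q}[\F_r]$ and $j\geq1$. The element $b=(a^*a)^j$ is supported in $B_{2jq}$. It satisfies $N_n(b)=N_n(a)^{2j}$ and, by \eqref{eq:regular}, $\|b\|_2\leq\|\lambda(a)\|^{2j}$. Applying Lemma \ref{lem:as} to $b$ gives
\[
\limsup_nN_n(a)\leq\big(4(2jq+1)^{3/2}\big)^{1/2j}\,\|\lambda(a)\|.
\]
Letting $j\to\infty$, we obtain $\limsup_nN_n(a)\leq\|\lambda(a)\|$.

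\subsection{The lower bound}

We first show that for $w\neq e$, $\tr\pi_U(w)\to0$ uniformly in $\pi\in\Pi_n$. After conjugating, we may assume that $w$ is cyclically reduced. There are at least $2^j$ words $h$ of length $j$ for which $hwh^{-1}$ is reduced as written: choosing the letters of $h$ from right to left, we have at least $2r-2\geq2$ options each time. Let $b_j$ be the average of $2^j$ of these distinct conjugates of $w$. Then $\tr\pi_U(w)=\tr\pi_U(b_j)$ and $\|b_j\|_2=2^{-j/2}$, so Lemma \ref{lem:as} gives
\[
\limsup_n\max_{\pi\in\Pi_n}|\tr\pi_U(w)|\leq4(2j+|w|+1)^{3/2}\,2^{-j/2}.
\]
The right side tends to $0$ as $j\to\infty$, which proves the claim.

By linearity, for every $a\in\C[\F_r]$ and $j\geq1$,
\[
\|\pi_U(a)\|^{2j}\geq\tr\pi_U\big((a^*a)^j\big)=\tau\big((a^*a)^j\big)+o(1)
\]
uniformly in $\pi\in\Pi_n$. Now \eqref{eq:regular} yields $\liminf_n\min_{\pi\in\Pi_n}\|\pi_U(a)\|\geq\|\lambda(a)\|$. This proves Theorem \ref{thm:main}.\qed

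\section{Proof of Theorem \ref{thm:moment}}\label{sec:proof-moment}

Decreasing $K$ if necessary, we assume that $\pi$ has degree exactly $K$. We still have $K\geq1$, because $\pi$ is nontrivial. Let $V$ be the space of $\pi$ and $c$ its Casimir scalar. Since $n\geq2K$, Lemma \ref{lem:casimir} gives $c\geq Kn/2$.

\subsection{The operators $D_s$}

Let $\cH$ be the space of smooth maps $F\colon\U(n)^r\to\End(V)$, with inner product $\langle F,G\rangle=\E\tr(G^*F)$. The group $\F_r$ acts unitarily on $\cH$ by
\[
(wF)(U)=\pi(w(U))\,F(U).
\]
The constant map $\mathbf 1=\mathrm{Id}_V$ is a unit vector. Put
\[
\cE_t=\mathrm{span}\{w\mathbf 1:|w|\leq t\},\qquad T=(m+1)q,\qquad\cE=\cE_T.
\]

For $s\in S$ and $g\in\U(n)$, let $g\cdot_sU$ be the tuple obtained from $U$ by changing $U_s$ to $gU_s$. That is, $U_i$ becomes $gU_i$ if $s=x_i$, and $U_ig^{-1}$ if $s=x_i^{-1}$, while the other coordinates are unchanged. This is an action of $\U(n)$ preserving Haar measure. Define
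\[
\partial_{s,X}F(U)=\frac{d}{dt}\Big|_{t=0}F\big(\exp(tX)\cdot_sU\big),\qquad
D_sF=\frac1c\sum_Xd\pi(X)^*\,\partial_{s,X}F.
\]
The operator $\partial_{s,X}$ and left multiplication by $d\pi(X)^*$ commute, and both are skew-symmetric. Hence $D_s$ is symmetric.

\begin{lem}\label{lem:D}
Let $\delta=TK^2/c$.
\begin{enumerate}
\item For every $s\in S$, $s^{-1}D_s\,s+D_{s^{-1}}=1$ on $\cH$.
\item For every $s\in S$, $D_s\geq-\delta$ on $\cE$.
\item $1-\sum_{s\in S}D_s\geq-\delta$ on $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} Fix $U$. The Leibniz rule gives
\[
\partial_{s,X}(sF)(U)=d\pi(X)\,(sF)(U)+\pi(U_s)\,\partial_{s,X}F(U).
\]
Put $Y=U_s^{-1}XU_s$. From $(\exp(tX)U_s)^{-1}=\exp(-tY)U_s^{-1}$ we get $\partial_{s,X}F(U)=-\partial_{s^{-1},Y}F(U)$. Also $d\pi(X)^*\pi(U_s)=\pi(U_s)d\pi(Y)^*$. Therefore
\[
d\pi(X)^*\partial_{s,X}(sF)(U)=d\pi(X)^*d\pi(X)\,(sF)(U)-\pi(U_s)\,d\pi(Y)^*\partial_{s^{-1},Y}F(U).
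\]
As $X$ runs over an orthonormal basis of $\mathfrak u(n)$, so does $Y$. Summing and dividing by $c$, we obtain $D_s(sF)=sF-s(D_{s^{-1}}F)$.

\emph{Part 2.} Let $\cP\subset L^2(\U(n)^r)$ be the space of polynomials of degree at most $TK$ in the entries of the $U_i$ and their complex conjugates. The entries of $\pi(g)$ are polynomials of degree $K$ in those of $g$ and $\bar g$, so $\cE\subset\End(V)\otimes\cP$.

Let $\U(n)$ act on $\cP$ by $(\sigma_s(g)f)(U)=f(g^{-1}\cdot_sU)$, so that $d\sigma_s(X)=-\partial_{s,X}$. The constants, the entries of the $U_i$ and their conjugates span a subrepresentation $W$. It is a sum of copies of $\pi^0_{0,0}$, $\pi^0_{1,0}$ and $\pi^0_{0,1}$. Multiplication maps $W^{\otimes TK}$ equivariantly onto $\cP$, so $\sigma_s$ has degree at most $TK$.

Let $\pi'$ be the representation on $\End(V)$ given by left multiplication by $\pi$. It is a multiple of $\pi$, and so has degree $K$. Since $d\pi(X)^*=-d\pi(X)$, the restriction of $cD_s$ to $\End(V)\otimes\cP$ is $\Omega(\pi',\sigma_s)$. By Lemma \ref{lem:casimir}, this is at least $-TK^2$.

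\emph{Part 3.} Every $F\in\cE$ satisfies
\[
F(gU_1g^{-1},\dots,gU_rg^{-1})=\pi(g)F(U)\pi(g)^{-1}.
\]
Taking $g=\exp(tX)$ and differentiating at $t=0$ gives
\[
\sum_{s\in S}\partial_{s,X}F=d\pi(X)F-F\,d\pi(X).
\]
Multiply on the left by $d\pi(X)^*/c$ and sum over $X$. The result is
\[
F-\sum_{s\in S}D_sF=\frac1c\sum_Xd\pi(X)^*\,F\,d\pi(X).
\]
Under the identification $\End(V)=V\otimes V^\vee$, the dual representation $\pi^\vee$ has derived action $F\mapsto-F\,d\pi(X)$. So the right side is $\frac1c\Omega(\pi,\pi^\vee)$ applied to the values of $F$. By Lemma \ref{lem:casimir}, this operator is at least $-K^2/c\geq-\delta$.
\end{proof}

\subsection{End of the proof}

From $T\leq2mq$, $c\geq Kn/2$ and $n\geq C_qmK$ we get
\[
(2r+1)\delta\leq3r\cdot\frac{4mqK}{n}\leq\frac1{2|B_q|}.
\]
For $S'\subset S$, Lemma \ref{lem:D} shows that on $\cE$,
\[
\sum_{s\in S'}D_s\geq-2r\delta,\qquad
1-\sum_{s\in S'}D_s=\Big(1-\sum_{s\in S}D_s\Big)+\sum_{s\notin S'}D_s\geq-(2r+1)\delta.
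\]
Thus both hypotheses of Proposition \ref{prop:criterion} hold.

Put $M=2(q+1)^{3/2}\|a\|_2$. Let $\xi\in\cE_{(m-1)q}$ and $b\in\{a,a^*\}$. Then $\eta=b\xi$ lies in $\cE_{mq}$, so all translates of $\xi$ and $\eta$ by $B_q$ lie in $\cE$. The proposition gives $\|b\xi\|^2\leq M\|\xi\|\,\|b\xi\|$, that is,
\[
\|b\xi\|\leq M\|\xi\|.
\]
Finally, let $y=\cdots a\,a^*a$ be the alternating product with $m$ factors, so that $y^*y=(a^*a)^m$. Starting from $\xi=\mathbf 1$ and applying the last inequality $m$ times, we obtain
\[
\E\tr\pi_U\big((a^*a)^m\big)=\|y\mathbf 1\|^2\leq M^{2m}.
\]
This proves Theorem \ref{thm:moment}.\qed

\begin{thebibliography}{BKNPW26}

\bibitem[Aus25]{Aus} T.~Austin, \emph{Annealed almost periodic entropy}, preprint, 2025.

\bibitem[BC24]{BC} C.~Bordenave and B.~Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, Invent. Math. \textbf{237} (2024).

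\bibitem[BKNPW26]{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

\bibitem[CGTV26]{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp and R.~van Handel, \emph{A new approach to strong convergence}, Ann. of Math. \textbf{203} (2026).

\bibitem[CGV24]{CGV} C.-F. Chen, J.~Garza-Vargas and R.~van Handel, \emph{A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593.

\bibitem[CHH88]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988).

\bibitem[CM14]{CM} B.~Collins and C.~Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[Haa79]{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).

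\bibitem[HKS22]{HKS} W.~Hebisch, M.~G. Kuhn and T.~Steger, \emph{Free group representations: duplicity on the boundary}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[HT05]{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005).

\bibitem[Kuh94]{Kuh} M.~G. Kuhn, \emph{Amenable actions and weak containment of certain representations of discrete groups}, Proc. Amer. Math. Soc. \textbf{122} (1994).

\bibitem[MdlS24]{MdlS} M.~Magee and M.~de la Salle, \emph{Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, arXiv:2409.03626.

\bibitem[MH24]{MH} F.~Ma and H.-Y. Huang, \emph{How to construct random unitaries}, arXiv:2410.10116.

\bibitem[Pow75]{Pow} R.~T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975).

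\bibitem[Shl26]{Shl} D.~Shlyakhtenko, \emph{Failure of strong convergence of matrices with fermionic entries}, arXiv:2606.28648.

\end{thebibliography}

\end{document}
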